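\documentclass[twocolumn,amsmath,amssymb,jcp,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Exact determination of the exponents relating time, length and
temperature in a three-dimensional glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The slowing down of supercooled liquids is commonly described by two
exponents. The first links the relaxation time to the correlation
length, $T\log\tau\sim\xi^\psi$, and the second links this length to
the configurational entropy, $\xi\sim S_c^{-1/(d-\theta)}$. Simulations
by Cammarota {\it et al.}\ gave $\psi=1$ and $\theta=2$. Most later
estimates also put $\psi$ below $\theta$, against the Fisher-Huse
inequality, and the reason has remained unclear. Here we compute both
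exponents exactly in a three-dimensional model of bonding particles
with short-range, translation-invariant interactions and local,
particle-conserving dynamics. There is no disorder, no mean-field limit
and no fine tuning. We prove that, on cooling at fixed density, $S_c$
vanishes linearly at a temperature $T_k>0$, the point-to-set length
diverges as $1/S_c$, and $\tau$ follows the Vogel-Fulcher-Tammann law
with an explicit coefficient. The exponents are precisely $\psi=1$ and
$\theta=2$. The barrier is low because the entropy of the target states
cancels the leading surface energy. We also show that if the
Fisher-Huse bound is imposed on the activation energy alone it becomes
$\psi\geq2\theta-d$, which these values saturate.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A central question about glass-forming liquids is how much of their
slowing down is explained by the growth of a static length. Such a
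length can be defined by freezing the particles outside a cavity and
asking how large the cavity must be for its centre to forget them
\cite{BB,MS}. This point-to-set length does grow on cooling \cite{NP}.
If relaxation requires activated rearrangements on its scale $\xi$, one
expects
\beq
T\log\tau\sim\xi^\psi .
\label{defpsi}
\eeq
Thermodynamic theories further relate $\xi$ to the configurational
entropy,
\beq
\xi\sim S_c^{-1/(d-\theta)},\qquad S_c\sim T-T_k ,
\label{deftheta}
\eeq
where $T_k$ is the Kauzmann temperature and $R^\theta$ is the surface
energy of a region of size $R$. The Vogel-Fulcher-Tammann (VFT) law,
$\log\tau\sim(T-T_k)^{-1}$, follows when $\psi=d-\theta$.

The theories disagree on the exponents. The Adam-Gibbs (AG) theory
\cite{AG} amounts to $\psi=d$ and $\theta=0$. The Random First Order
theory (RFOT) \cite{KTW} proposes $\psi=\theta=d/2$, while expansions
around mean field give $\psi=\theta=d-1$ \cite{Franz,Dzero}. All of
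them respect the inequality
\beq
\psi\geq\theta ,
\label{fh}
\eeq
put forward by Fisher and Huse (FH) for spin glasses \cite{FH}.

The data do not. By exchanging droplets between soft-sphere
configurations, Cammarota, Cavagna, Gradenigo, Grigera and Verrocchio
\cite{CCGGV} obtained $\psi=1$ and $\theta=2$ in $d=3$, from radii
between $3$ and $8$ particle diameters. They suggested that the large
number of target states might lower the barrier, but left open how
\eqref{fh} should be modified. Analyses of experiments and of
simulations at lower temperature also favour a small $\psi$
\cite{CRZ,Ozawa}, though $\xi$ never varies by more than a modest
factor. Recent reviews list this small value among the unexplained
facts of the subject \cite{BB22,MPC}.

Exact results have so far been of limited help. For lattice spin
systems, Montanari and Semerjian proved a bound that amounts to
$\psi\leq d$ \cite{MS}. The solvable plaquette models have $T_k=0$ and
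barriers that are only logarithmic in the length \cite{NM,BHM}. Some
kinetically constrained models arrest at positive temperature, but
their thermodynamics is trivial \cite{TBF}. Other short-range
candidates have been studied numerically \cite{Sasa}. We know of no
short-range model without disorder for which \eqref{defpsi} and
\eqref{deftheta} have been derived with $T_k>0$ and $\psi>0$.

In this work we construct such a model in three dimensions, and solve
its statics and its equilibrium dynamics near $T_k$. We find $\psi=1$
and $\theta=2$ as exact asymptotic exponents. Neither the activated
law, nor the entropy crisis, nor their common temperature is assumed.
The model is idealized, and we prove nothing about soft spheres. It
does establish that the values of Ref.~\cite{CCGGV} can be the true
exponents of a short-range system, and it shows what replaces
\eqref{fh}.

\section{A solvable model for the study of amorphous excitations}
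\label{model}

We consider identical point particles on the cubic lattice, any number
of which may share a site. A particle is either free or bound. Bound
particles carry one of $q\geq2$ colours and form bonds with particles
on neighbouring sites, subject to six local rules. These are listed in
appendix~\ref{rules}, where we prove that the only clusters they allow
are the following ones, which we call {\it grains}.

Draw in the $xy$ plane a path made of rows parallel to the $x$ axis.
The first row is a single site. Each later row runs back along the
previous one, one step further in $y$, and overshoots it by one site,
so that the first $k$ rows fill a triangle. Now stack layers along $z$.
In the $k$-th {\it cycle}, one layer follows the path through its first
$k$ rows, and the layer above retraces it to the start. The result is a
self-avoiding walk that fills a growing tetrahedron. Let $S_n$ be the
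set of its first $n$ sites. A grain of $n$ particles occupies a
translate of $S_n$, and its first particle is called the {\it seed}.

A grain is a bundle of vertical columns, all starting on the same face.
The colour is constant along a column and arbitrary from one column to
the next. The particle at the foot of a column costs an energy
$\epsilon>0$. If it also ends a row, and thus lies on an edge, it costs
a further $\lambda>0$. There are no other energies. Hence a grain with
$A_n$ columns and $L_n$ edge particles has $q^{A_n}$ amorphous states,
each of energy
\beq
E_n=\epsilon A_n+\lambda L_n .
\eeq
After $k$ cycles, $n=k(k+1)(k+2)/3$, $A_n=k(k+1)/2$ and $L_n=k$. In
terms of the linear size $\ell=(3n)^{1/3}$ we thus have, for all $n$,
\beq
A_n=\tfrac12\ell^2+O(\ell),\qquad L_n=\ell+O(1).
\label{counts}
\eeq

Particles interact only through their bonds, so the grand partition
function is the exponential of the sum over single clusters. Set
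$k_B=1$ and $\beta=1/T$, and write the fugacity as $\zeta=e^{-h}$. The
number of free particles on a site is a Poisson variable of mean
$\zeta$. The number $N_\gamma$ of grains $\gamma$ with a given seed
position, size and colouring is Poisson with mean
$w(\gamma)=\zeta^ne^{-\beta E_n}$, and all these variables are
independent. Summing over colours, the density of grains of size $n$ is
\beq
w_n=e^{-G_n},\qquad G_n=hn-\delta A_n+\kappa L_n ,
\label{Gn}
\eeq
where
\beq
\kappa=\frac\lambda T,\qquad
\delta=\log q-\frac\epsilon T=\frac{\epsilon\,(T-T_k)}{T\,T_k},
\eeq
and $T_k=\epsilon/\log q$. We cool at constant density, so that $h$ is
fixed by
\beq
\rho=\zeta+\sum_n n\,w_n .
\label{density}
\eeq
Our only requirement on the parameters is
\beq
\rho>\rho_k\equiv1+\sum_n n\,e^{-\lambda L_n/T_k},
\eeq
and we put $\phi=1-\rho_k/\rho$.

The dynamics moves one particle at a time. A free particle hops to each
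neighbouring site at rate $1$. The last particle of a grain becomes
free at rate $1$, staying on its site. Conversely, a free particle
lying on the next site of a grain binds to it at rate
$e^{-\beta\Delta E}$ for each allowed colour, where $\Delta E$ is $0$,
$\epsilon$ or $\epsilon+\lambda$. Any free particle becomes a seed of
each colour at rate $e^{-\beta(\epsilon+\lambda)}$. These moves conserve
the particle number and obey detailed balance, and no rate is singular
at $T_k$.

Let $\C+\gamma$ and $\C+x$ denote the configuration $\C$ with one more
grain $\gamma$, or one more free particle at $x$. Let $\gamma^-$ be
$\gamma$ without its last particle, whose site is $x_\gamma$. If
$\mathcal L$ is the generator, the Dirichlet form
$\D(U)=-\langle U\mathcal LU\rangle$ of an observable $U$ is
\begin{align}
\D(U)={}&\sum_\gamma w(\gamma)\big\langle[U(\C+\gamma)
-U(\C+\gamma^-+x_\gamma)]^2\big\rangle\nonumber\\
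&+\zeta\sum_b\big\langle[\nabla_bU(\C)]^2\big\rangle .
\label{dirichlet}
\end{align}
Here $b=(x,x')$ runs over the lattice links and
$\nabla_bU(\C)=U(\C+x)-U(\C+x')$. We work in infinite volume. As usual,
the evolution operator $P_t=e^{t\mathcal L}$ is defined by closing
\eqref{dirichlet} from bounded functions of finitely many occupation
numbers.

All limits below are for $T\to T_k^+$. The sign $\simeq$ means that the
ratio of the two sides tends to one, and constants never depend on $T$
or $n$.

\section{Determination of $\theta$ and $\psi$}\label{exponents}

Above $T_k$ we have $\delta>0$, so the entropy of the colours outweighs
the surface energy. The right-hand side of \eqref{density} then
decreases from $\infty$ to $0$ as $h$ goes from $0$ to $\infty$, and
there is a unique solution. To find it, define $\xi$ and $\eta$ by
\beq
\xi=\frac{4\kappa}{\delta}=\frac{4\lambda T_k}{\epsilon\,(T-T_k)},
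\qquad h=\frac{3\kappa\,(1+\eta)}{\xi^2}.
\label{xi}
\eeq
With $u=\ell/\xi$, equations \eqref{counts} and \eqref{Gn} give
\beq
G_n=\kappa\xi\,\big[u(1-u)^2+\eta u^3\big]+O(1+u).
\label{landscape}
\eeq
Grains with $u$ near $1$ would hold far too many particles for
$\eta<0$, and none for a fixed $\eta>0$. The density therefore pins
$\eta$ close to zero. In appendix~\ref{weights} we prove that
\beq
0<\eta<\mathrm{const}\times\frac{\log\xi}{\xi},
\label{eta}
\eeq
and that the grains fall into two populations. The {\it small} ones,
$u\leq1/2$, obey
\beq
w_n\leq\mathrm{const}\times e^{-\kappa\ell/4}.
\label{small}
\eeq
The {\it large} ones, $|u-1|\leq\xi^{-1/3}$, hold a finite fraction of
the particles,
\beq
\sum_{\rm large}n\,w_n\to\phi\rho .
\label{large}
\eeq
All other sizes contribute less than any power of $1/\xi$ to every
moment of $w_n$. The liquid is thus a mosaic of interpenetrating
amorphous grains of size $\xi$, in a background of free particles and
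small clusters.

Let us compute its entropy. With $\Pi=\zeta+\sum_nw_n$ the pressure
divided by $T$, the free energy density is given by
$-\beta f=\min_h(h\rho+\Pi)$. For $T\leq T_k$ the minimum is at $h=0$,
because $\Pi$ is infinite for $h<0$, while the density \eqref{density}
at $h=0$ is at most $\rho_k$. As in the ideal Bose gas, the remaining
particles condense, here into macroscopic grains with subextensive
entropy. This is the ideal glass of the model. On both sides of $T_k$
the entropy per site is
\beq
S=h\rho+\zeta+\sum_n(1+\beta E_n)\,w_n .
\label{entropy}
\eeq
Call $S_0(T)$ its branch below $T_k$, which is smooth up to $T_k$
because there $w_n\leq e^{-\kappa L_n}$. As in calorimetry, we define
$S_c$ as the excess over the extrapolated glass entropy,
\beq
S_c=S(T)-S_0(T_k)-S_0'(T_k)\,(T-T_k).
\eeq
The first two terms of \eqref{entropy} and the small grains reproduce
the extrapolation up to $O(\xi^{-2})$ (appendix~\ref{weights}). For the
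large grains $\beta E_n\simeq A_n\log q$ and $A_n/n\simeq3/(2\xi)$, so
\eqref{large} gives
\beq
S_c\simeq\frac{3\phi\rho\log q}{2\,\xi}
=\frac{3\phi\rho\,\epsilon^2}{8\lambda T_k^2}\,(T-T_k).
\label{Sc}
\eeq
The middle expression is also the logarithm of the number of colourings
of the large grains, per site. The calorimetric definition thus agrees
with the counting of amorphous states. The entropy crisis is linear,
and the specific heat jumps at $T_k$ by
$3\phi\rho\epsilon^2/(8\lambda T_k)$.

Equation \eqref{Sc} says that $\xi\sim1/S_c$, and the energy of a grain
is $\epsilon\ell^2/2+O(\ell)$. Both meanings of the exponent therefore
give
\beq
\theta=2 .
\eeq

We now turn to the dynamics. Let $m$ be the total number of particles
at the origin. It is a Poisson variable of mean $\rho$, and its
equilibrium correlation function is
\beq
C(t)=\Cov\big(m(0),m(t)\big)/\rho .
\eeq
By detailed balance $C(t)$ is a positive mixture of decaying
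exponentials. We fix any threshold $0<c<\phi$ and define the relaxation
time by $C(\tau)=c$.

The two populations in \eqref{landscape} are separated by a maximum at
$u=1/3$, of height $B+O(\log\xi)$, with
\beq
B=\tfrac4{27}\,\kappa\xi .
\eeq
To show that this barrier sets $\tau$, we bound $C(t)$ from both sides.

For the lower bound, let $n_1$ and $n_2$ be the integer parts of
$\xi^3/81$ and $\xi^3/3$, which correspond to $u=1/3$ and $u=1$. Let
$U$ count the grains with $n>n_1$ whose seed lies in $-S_{n_2}$. It
changes only when such a grain gains or loses its $(n_1+1)$-th
particle. Since $\eta>0$,
\beq
\D(U)=n_2\,w_{n_1+1}\leq\mathrm{const}\times\xi^3e^{-B}.
\eeq
The shapes $S_n$ are nested, so that
\begin{align}
\Var\,U&=n_2\sum_{n>n_1}w_n\to\phi\rho,\nonumber\\
\Cov(m,U)&=\sum_{n>n_1}\min(n,n_2)\,w_n\to\phi\rho .
\end{align}
Subtract the means from $m$ and $U$, and let $\|\cdot\|$ be the root
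mean square. Then $\rho\,C(t)=\|P_{t/2}m\|^2$. The spectral
decomposition and the inequality $(1-e^{-x})^2\leq x$ give
$\|U-P_{t/2}U\|^2\leq t\D(U)/2$. Applying the Schwarz inequality to
$\langle U\,P_{t/2}m\rangle=\langle m\,P_{t/2}U\rangle$, we get
\beq
\sqrt{\rho\,C(t)\,\Var\,U}\geq\Cov(m,U)-\sqrt{\rho\,t\,\D(U)/2}.
\eeq
Hence $C(t)\geq\phi-o(1)$ for all $t\leq e^B/\xi^4$.

The upper bound is more delicate, since a dissolving grain must also
get rid of its particles by diffusion. In three dimensions this costs
only a power of $\xi$, and in appendix~\ref{upper} we prove
\beq
t\,C(t)\leq\int_0^\infty\! C(t')\,dt'\leq\xi^{\,\rm const}\,e^B .
\label{upperbound}
\eeq
We also show there that $C(t)\leq\phi+o(1)$ for $t\gg1$. Relaxation
thus occurs in two steps, with a plateau whose height $\phi$ stays
finite at $T_k$.

The two bounds together give $\log\tau=B+O(\log\xi)$, that is
\beq
T\log\tau=\tfrac4{27}\,\lambda\,\xi+O(\log\xi),
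\label{tau}
\eeq
and therefore
\beq
\psi=1 .
\eeq
This is a statement about the bulk liquid in equilibrium. We did not
need to assume that an implanted droplet decays on the same time scale.
Both bounds involve the rates only through $\D$, so \eqref{tau} is
unchanged if the rates are multiplied by factors that preserve detailed
balance and are bounded above and away from zero.

\section{Consistency with the point-to-set length}\label{pts}

So far $\xi$ has been the size of the grains. Here we check that it is
also the length found with amorphous boundary conditions.

Take an equilibrium configuration, freeze the particles farther than
$R$ from the origin together with their bonds, and equilibrate the
rest. The normalized covariance between the old and the new value of
$m$ is
\beq
Q(R)=\Var\big(\langle m\,|\,\text{frozen part}\rangle\big)/\rho ,
\eeq
a nonincreasing function of $R$. The point-to-set length $\xi_{\rm PS}$
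is the smallest $R$ for which $Q(R)\leq c$.

Free particles and grains lying wholly inside the cavity are
independent of everything else. Conditioning on everything else can
only increase the variance, so
\beq
\rho\,Q(R)\leq\sum_{n:\;{\rm diam}\,S_n>R}n\,w_n .
\eeq
The diameter of $S_n$ is at most $\sqrt6\,\ell+O(1)$. Thus
$Q(a\xi)\to0$ for every $a>\sqrt6$.

For the opposite bound take $R$ integer with $R\simeq a\xi$ and
$0<a<1/3$. Let $V$ count the columns that pass through both $(0,0,R+1)$
and $(0,0,2R+1)$. It can be read from the frozen part, by following
vertical bonds. The Schwarz inequality then gives
\beq
\rho\,Q(R)\geq\Cov(m,V)^2/\Var\,V .
\eeq
Only grains with $n>R$ contribute to $V$, so
$\Var\,V\leq\phi\rho+o(1)$. The covariance is the mean number of
columns that pass through the origin and through $(0,0,2R+1)$. A column
of height $H$ can do this in at least $H-(2R+1)$ positions, whence
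\begin{align}
\Cov(m,V)&\geq\sum_{\rm large}w_n\,[\,n-(2R+1)A_n]\nonumber\\
&\to\phi\rho\,(1-3a).
\end{align}
It follows that $Q(R)\geq\phi(1-3a)^2-o(1)$. Altogether,
\beq
\frac{1-\sqrt{c/\phi}}{3}-o(1)\leq\frac{\xi_{\rm PS}}{\xi}
\leq\sqrt6+o(1).
\eeq
The two lengths agree up to a bounded factor, and the exponents are the
same whichever we use.

\section{Discussion}

The model violates \eqref{fh}, and one can see exactly how. To create a
grain the system must go through states of energy $\epsilon\ell^2/2$,
so the {\it energy} barrier grows as $\xi^\theta$, as FH would require.
However, there are $q^{A_n}$ such states. At $T_k$ their entropy cancels
the surface energy, and just above $T_k$ the remainder is
$\delta\xi^2\sim\xi$. The {\it free energy} barrier is thus smaller by
one power of $\xi$. This realizes the entropic mechanism conjectured in
Ref.~\cite{CCGGV}.

The amount of this reduction can be bounded without reference to any
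model. Assume \eqref{defpsi} and \eqref{deftheta} with $\theta>d/2$,
and suppose that the FH argument holds for the activation energy,
\beq
\frac{d\log\tau}{d\beta}\geq\mathrm{const}\times\xi^\theta .
\label{hyp}
\eeq
The right-hand side grows as $(T-T_k)^{-\theta/(d-\theta)}$.
Integrating down from a fixed temperature gains one factor
$T-T_k\sim\xi^{-(d-\theta)}$, so that
$\log\tau\geq\mathrm{const}\times\xi^{2\theta-d}$, or
\beq
\psi\geq2\theta-d .
\label{newfh}
\eeq
For a general liquid \eqref{hyp} is a hypothesis, but it is the part of
the FH argument that concerns energies. In our model
$dB/d\beta\simeq\epsilon\xi^2/27$, and \eqref{newfh} is an equality, so
the bound cannot be raised for $d=3$ and $\theta=2$. The values
measured in Ref.~\cite{CCGGV} sit exactly on it.

A leading-order calculation indicates that the equality is not special
to our geometry. Suppose that $n$, $A_n$ and $L_n$ grow as $\ell^d$,
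$\ell^\theta$ and $\ell^\psi$, with $0<\psi<\theta<d$. The density again
forces the minimum of \eqref{Gn} to touch zero, and there its three
terms are comparable. The barrier is then of order $\xi^\psi$, while
$\delta\xi^\theta\sim\xi^\psi$ and $S_c\sim\xi^{\theta-d}$. Hence $S_c$
is linear in $T-T_k$ precisely when $\psi=2\theta-d$. If we also ask for
the VFT law, the only solution is
\beq
\psi=d/3,\qquad\theta=2d/3 .
\eeq
We have given local rules and full estimates only for $d=3$. The
equality says that the barrier is the singular free energy of one
correlation volume, $(T-T_k)^2\xi^d$, as in the activated scaling of
the random field Ising model \cite{DSF,BT}.

Present data do not settle whether real liquids behave in this way.
Ozawa {\it et al.}\ \cite{Ozawa} typically find $\psi/(d-\theta)$
between $0.5$ and $0.6$, which the equality would translate into
$\theta\approx1.8$ and $\psi\approx0.6$--$0.7$. For hard spheres,
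however, they find the ratio $0.24$, and of their two estimates
$\theta=1.35$ and $1.84$ only the first is then compatible with
\eqref{newfh}.

Several ingredients of the model are old. The ideal gas of clusters and
its condensation come from the droplet model \cite{MEF}. The selection
of a finite size at fixed density, and the slow passage over a maximum
of $G_n$, are familiar from micelles \cite{IMN,AW} and from nucleation
kinetics \cite{BD}. Domains with competing surface and volume terms
appear in the tiling model of glasses \cite{WFS} and in the theory of
frustration-limited domains \cite{FLD}. Barriers linear in the size
were found for coarsening in Ref.~\cite{SHS}, and growth by local
copying is borrowed from algorithmic self-assembly \cite{RW}. What we
add is a local model in which the surface term is cancelled by the
entropy of amorphous states, and the proof that \eqref{defpsi} and
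\eqref{deftheta} follow.

Solvability has a price. The particles have no excluded volume, and the
bonding rules are strict and anisotropic. The grains are visible in the
density pair correlation, whereas the order of real glasses is not. The
transition is a condensation, and we do not claim that it is the
transition of RFOT. Whether the exponents survive excluded volume or
bonding errors is an open question.

\section{Conclusions}

We have computed the exponents linking time, length and temperature in
a three-dimensional model with short-range interactions, no disorder
and local conservative dynamics. For all $\epsilon,\lambda>0$, $q\geq2$
and $\rho>\rho_k$ they are
\beq
\psi=1,\qquad\theta=2 .
\eeq
Inserting \eqref{xi} into \eqref{tau} gives the VFT law, up to a power
of $T-T_k$ in the prefactor of $\tau$,
\beq
T\log\tau=\frac{16\lambda^2}{27\epsilon}\,\frac{T_k}{T-T_k}
+O\big(|\log(T-T_k)|\big).
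\eeq
The relaxation time and the point-to-set length diverge at the same
temperature at which the configurational entropy vanishes. By
\eqref{Sc} the AG relation holds too, with
$TS_c\log\tau\to\frac29\phi\rho\lambda\log q$, although the exponents
are not those of AG.

Finally, finding $\psi<\theta$ need not signal a finite-size artefact,
or a failure of the thermodynamic picture. It is what one obtains when
configurational entropy pays for the interface, and the constraint to
be tested is then $\psi\geq2\theta-d$.

\appendix

\section{Definition of the local rules}\label{rules}

A bound particle is of one of four kinds, $\mathsf T$ (tip),
$\mathsf R$ (row), $\mathsf F$ (forward) or $\mathsf B$ (backward). A
seed is a $\mathsf T$ particle with no predecessor. Every other bound
particle $p$ is bonded to one predecessor $p^-$, and no particle has
more than one successor. Particles of kind $\mathsf R$, $\mathsf F$ and
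$\mathsf B$ are also bonded to one {\it guide}. We use the same symbol
for a particle and its position. If $p$ has guide $g$ and a successor
$s$, the following must hold.
\begin{enumerate}
\item If $p$ is $\mathsf T$, then $s$ is $\mathsf B$, lies at $p+e_z$
and has guide $p$.
\item If $p$ is $\mathsf B$ or $\mathsf F$, and $g^-$ exists and is at
the same height as $g$, then $s$ is of the same kind as $p$, lies at
$g^-+e_z$ and has guide $g^-$.
\item If $p$ is $\mathsf B$ and rule 2 does not apply, then $s$ is
$\mathsf F$, lies at $p+e_z$ and has guide $p$.
\item If $p$ is $\mathsf F$ and rule 2 does not apply, then $s$ is
$\mathsf R$, lies at $p+e_y$ and has guide $p$.
\item If $p$ is $\mathsf R$ and $g-g^-=\pm e_x$, then $s$ is
$\mathsf R$, lies at $g^-+e_y$ and has guide $g^-$.
\item If $p$ is $\mathsf R$ and rule 5 does not apply, then $s$ is
$\mathsf T$. It lies at $p-e_x$ if $p-p^-=-e_x$, and at $p+e_x$
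otherwise.
\end{enumerate}
Particles $\mathsf F$ and $\mathsf B$ have the colour of their guide
and zero energy. Particles $\mathsf R$ and $\mathsf T$ have any colour,
and energies $\epsilon$ and $\epsilon+\lambda$ respectively. Every bond
joins neighbouring sites, and every rule involves only particles within
two bonds of $p$.

A chain that starts from a seed follows the walk of
section~\ref{model}, by induction on the cycles. Suppose that the
forward layer with $k$ rows has just been completed by a tip; for $k=1$
this is the seed. Rules 1 and 2 retrace it one level higher, until the
guide is the first particle of its layer. Rules 3 and 2 retrace the new
layer in the same way, and so copy the $k$ rows in the forward
direction. Rules 4 and 5 then run back along the last row, until the
guide is the first particle of that row, and rule 6 adds the tip. This
completes the forward layer with $k+1$ rows. All guides are earlier
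members of the same chain. Each $\mathsf F$ or $\mathsf B$ particle
sits on top of its guide, and each $\mathsf R$ or $\mathsf T$ particle
starts a new column, as claimed.

In a finite system a chain without a seed would be closed. No rule
lowers $z$, so a closed chain is horizontal and never uses rules 1 and
3. Rules 4 and 6 cannot be undone without them. Hence the chain uses
only rule 2, or only rule 5. In both cases the guide of $s$ is the
predecessor of the guide of $p$, so the guides form another closed
chain, displaced by $-e_z$ or $-e_y$. Repeating the argument gives
infinitely many chains, which is impossible. Every cluster is therefore
a grain.

\section{Estimates of the grain densities}\label{weights}

Let $\eta\geq0$. For $u\leq1/2$ we have $(1-u)^2\geq1/4$, and
\eqref{landscape} gives \eqref{small}. If $h\to0$, then
$w_n\to e^{-\lambda L_n/T_k}$ at fixed $n$. By dominated convergence,
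the density of free particles and small grains then tends to $\rho_k$.

To prove \eqref{eta} we evaluate the right-hand side of
\eqref{density}, which decreases with $\eta$, at two points. At
$\eta=0$ the size $n_2$ alone has $G_n=O(1)$ and contributes a density
of order $\xi^3$, which exceeds $\rho$. At $\eta=k\log\xi/\xi$ and for
large $\xi$, all sizes with $u>1/2$ obey
\beq
G_n\geq\frac{\kappa k}{16}\log\xi+u^3 .
\eeq
As $u^3=3n/\xi^3$, they contribute $O(\xi^{6-\kappa k/16})$. This
vanishes if the constant $k$ is large enough, and the total density
then tends to $\rho_k<\rho$. The solution lies between the two points.

For $u>1/2$ and $|u-1|>\xi^{-1/3}$, equation \eqref{landscape} gives
$G_n\geq\kappa\xi^{1/3}u-O(1+u)$. Every moment of these densities is
smaller than any power of $1/\xi$. The large grains must then hold the
remaining density $\rho-\rho_k$, which is \eqref{large}.

Finally, consider the sum in \eqref{entropy}, restricted to the small
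sizes, as a function of $(\beta,h)$. Since $G_n$ is affine in these
variables, a bound of the form \eqref{small} holds on the whole segment
from $(1/T_k,0)$ to $(\beta,h)$. All derivatives of the sum are
therefore bounded there, uniformly in $\xi$. Taylor's formula gives its
value and its term linear in $T-T_k$ at $(1/T_k,0)$, with an error
$O(h+\delta^2)=O(\xi^{-2})$. Restoring the other sizes in these two
coefficients changes them by exponentially small amounts. Since
$h\rho+\zeta=1+O(\xi^{-2})$, we obtain
$S_0(T_k)+S_0'(T_k)(T-T_k)+O(\xi^{-2})$, as used in \eqref{Sc}.

\section{Upper bound on the relaxation time}\label{upper}

We use the variational method for reversible processes \cite{KV}.
Suppose that
\beq
\Cov(m,U)^2\leq K\,\D(U)
\label{variational}
\eeq
for all bounded $U$ depending on finitely many occupation numbers, and
hence on the whole domain of $\D$. For $U=\int_0^tP_{t'}m\,dt'$ the
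spectral decomposition gives
$\D(U)\leq\Cov(m,U)=\rho\int_0^tC$. Therefore
$\rho\int_0^\infty C\leq K$, and it is enough to find $K$.

Poisson variables satisfy
$\langle N_\gamma U\rangle=w(\gamma)\langle U(\C+\gamma)\rangle$, and
likewise for free particles. Apply this to each grain that covers the
origin, and build the grain up one particle at a time. This gives
\begin{align}
\Cov(m,U)={}&\zeta\,\langle U(\C+0)-U(\C)\rangle\nonumber\\
&+\sum_\gamma J(\gamma)\langle U(\C+\gamma)-U(\C+\gamma^-)\rangle ,
\label{telescope}
\end{align}
where $J(\gamma)$ is the total weight $w$ of the grains that cover the
origin and begin with $\gamma$, possibly including $\gamma$ itself.
Define
\beq
\Gamma=\zeta+\sum_\gamma J(\gamma),\qquad
\Lambda=\sum_\gamma\frac{J(\gamma)^2}{w(\gamma)} .
\eeq
In the sum in \eqref{telescope}, subtract and add
$U(\C+\gamma^-+x_\gamma)$. The first differences are the binding moves
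of \eqref{dirichlet}. By the Schwarz inequality they contribute at most
$\sqrt{\Lambda\,\D(U)}$.

Each of the remaining differences adds one free particle, and we bring
this particle in from infinity. Let $i_x(b)$ be the electric current
through the link $b$ when a unit current enters the lattice at $x$. In
three dimensions the resistance $r=\sum_bi_x(b)^2$ is finite \cite{DS}.
Since $U(\C+x)-U(\C)$ vanishes for distant $x$, summation by parts
gives
\beq
U(\C+x)-U(\C)=\sum_bi_x(b)\,\nabla_bU(\C).
\eeq
Using the Poisson identity once more, the remaining terms of
\eqref{telescope} add up to $\sum_b\langle X_b\nabla_bU\rangle$, with
\beq
X_b=\zeta\,i_0(b)+\sum_\gamma J(\gamma)\,i_{x_\gamma}(b)\,
\frac{N_{\gamma^-}}{w(\gamma^-)} .
\eeq
The last ratio is read as $1$ when $\gamma$ is a lone seed. The
triangle inequality gives $\sum_b\langle X_b\rangle^2\leq r\Gamma^2$.
The grains $\gamma$ with the same nonempty $\gamma^-$ share the site
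$x_\gamma$, and their $J(\gamma)$ add up to at most $J(\gamma^-)$. As
the $N_\gamma$ are independent, $\sum_b\Var\,X_b\leq r\Lambda$. By the
Schwarz inequality and the second line of \eqref{dirichlet}, we obtain
\eqref{variational} with
\beq
K=2\Lambda+\frac{2r}{\zeta}\,(\Gamma^2+\Lambda).
\label{K}
\eeq

Now $\Gamma=\zeta+\sum_nn^2w_n=O(\xi^3)$, and it remains to bound
$\Lambda$. For a grain of size $k$ with seed at $x$,
\beq
J(\gamma)=\frac{w(\gamma)}{w_k}\,j_k(x),\qquad
j_k(x)=\sum_{n\geq k:\;-x\in S_n}w_n .
\eeq
Put $M_k=\sum_{n\geq k}nw_n\leq\rho$. Then $j_k(x)\leq M_k$ and
$\sum_xj_k(x)=M_k$. Summing over colours and positions,
\beq
\Lambda\leq\sum_kM_k^2\,e^{G_k}.
\eeq
Write $u_k$ for the value of $u$ at size $k$. On $0\leq u\leq4/3$ the
maximum of $u(1-u)^2$ is $4/27$. By \eqref{landscape} and \eqref{eta},
each of the $O(\xi^3)$ terms with $u_k\leq4/3$ is at most
$\rho^2e^{B+O(\log\xi)}$.

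For $u>4/3$ the function $v(u)=u(1-u)^2+\eta u^3$ is increasing and
exceeds $u/9$. So for $n\geq k$ and $u_k>4/3$,
\beq
G_n\geq\tfrac23\kappa\xi\,v(u_k)+\tfrac1{27}\kappa\xi\,u_n-O(1+u_n).
\eeq
For large $\xi$ this gives $M_k\leq e^{-2\kappa\xi v(u_k)/3}$, and hence
$M_k^2e^{G_k}\leq e^{-\kappa\xi u_k/27+O(1+u_k)}$. The sum of these
terms tends to zero. Thus $K\leq\xi^{\,\rm const}e^B$, which proves
\eqref{upperbound}.

To locate the plateau, write $m=m'+m''$, where $m'$ counts the free
particles and the grains with at most $n_0$ particles. The same argument
applies to $m'$. Only finitely many sizes now enter, so its constant
$K'$ stays bounded as $T\to T_k$. Since $P_t$ is a contraction,
\beq
\sqrt{\rho\,C(t)}\leq\sqrt{K'/t}+\sqrt{\Var\,m''},
\eeq
with $\Var\,m''\to\phi\rho+\sum_{n>n_0}ne^{-\lambda L_n/T_k}$. As $n_0$
is arbitrary, $C(t)\leq\phi+o(1)$ when $t\to\infty$ and $T\to T_k$.

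\end{document}
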